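\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The Exact Round Complexity of Keyless Authentication in a Noisy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice wants to authenticate a source state from $\cS$ to Bob without a key. She has $n$ uses of a DMC $W_1$ and a two-way noiseless channel controlled by an adversary. Jiang showed that the round complexity of this task lies between $\log^*|\cS|-\log^*n-5$ and $\log^*|\cS|-\log^*n+4$. We determine it exactly. If $W_1$ has capacity $C$ and positive dispersion and $r$ is odd, then a secure $r$-round protocol exists if and only if $nC-\log^{(r)}|\cS|=\omega(\sqrt{n\log n})$. Here $r$ may depend on $n$, and the condition for $r+1$ rounds is the same. We also determine the optimal substitution probability: if $r\ge3$ and $\log^{(r)}|\cS|=nR$ with $0<R<C$, it is $2^{-n(C-R)/2+o(n)}$. For a noiseless authenticated channel, our bounds give the optimal string length for each number of rounds up to a logarithmic term, sharpening the results of Naor, Segev and Smith. Finally, we obtain the $r$-round capacity with a strong converse, whether or not the adversary sees the output of $W_1$.
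\end{abstract}

\section{Introduction}

In message authentication, a receiver Bob must decide whether a source state really comes from a sender Alice \cite{GMS74}. An attacker Oscar may alter a conversation in progress, which is a {\em substitution} (type I) attack. He may also start a conversation in Alice's name, which is an {\em impersonation} (type II) attack. We place no limit on his computing power.

Alice needs some resource that Oscar lacks. Usually this is a secret key. Since Wyner's work \cite{Wyner75}, it has been known that channel noise can replace a key in several cryptographic tasks. In the model of Jiang \cite{Jiang14}, Alice's only resource is a noisy channel to Bob that Oscar can observe but cannot modify or imitate. Uses of this channel are expensive, and insecure communication is free. Interaction lets a few channel uses protect a very large source space. This paper determines how much interaction is needed.

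\subsection{Related works}

The closest work is Jiang's paper \cite{Jiang15}. For a source space $\cS$ and $n$ channel uses, it gives a protocol with $\log^*|\cS|-\log^*n+4$ rounds and a lower bound of $\log^*|\cS|-\log^*n-5$ rounds. With an odd number $r$ of rounds, that protocol reaches $\log^{(r-1)}|\cS|\approx nC$, where $C$ is the Shannon capacity, and the attack probability is $2^{-\Omega(\sqrt n)}$. The lower bound assumes correctness for every random tape of Alice.

Authentication by repeated hashing goes back to Gemmell and Naor \cite{GN93}. Gehrmann \cite{Geh94} showed that it can fail when the attacker reorders the flows. Naor, Segev and Smith \cite{NSS06} studied the {\em manual channel model}, in which Alice ends the protocol with a short, noiselessly authenticated string. For forgery probability $\epsilon$ and odd $r$, their $r$-round protocol uses $2\log(1/\epsilon)+2\log^{(r)}|\cS|+O(1)$ such bits. Their lower bound $2\log(1/\epsilon)-6$ does not involve $r$. Combined with a channel code, their protocol reaches $\log^{(r)}|\cS|\approx nC/2$ in the noisy model, which is the best achievability result that we know of.

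Our methods are related to identification via channels. Ahlswede and Dueck \cite{AD89} showed that about $2^{2^{nC}}$ messages can be identified. With exponentially small errors, they found the tradeoff $R+2E\le C$ between the rate and the false identification exponent. Han and Verd\'u \cite{HV93} approached the converse through channel resolvability, and Watanabe \cite{Wat20} obtained the second-order rate. These results concern one transmission and no active attacker. Non-interactive authentication over noisy channels is studied in other models in \cite{LGP09,TL18,Ost18,BPDK26}.

\subsection{Contribution}

Let $r$ be odd. Our bounds compare $\log^{(r)}|\cS|$ with the number of bits that an ordinary channel code can carry, and none of their constants depends on $r$. They have the following consequences.

\begin{itemize}
\item {\em Round complexity} (Theorem \ref{thm:exact}). If $W_1$ has positive dispersion, a secure protocol with at most $r$ rounds exists if and only if
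$$nC-\log^{(r)}|\cS|=\omega(\sqrt{n\log n}).$$
The condition for $r+1$ rounds is the same. For zero dispersion and $r\ge3$, the right side becomes $\omega(\log n)$ (Corollary \ref{cor:zero}). This closes the gap left in \cite{Jiang15}. Our lower bounds need correctness only on average.
\item {\em Success probability} (Theorem \ref{thm:trade}). For $r\ge3$ and substitution probability $2^{-nE}$, the largest value of $\frac1n\log^{(r)}|\cS|$ tends to $\max\{C-2E,0\}$. We also find the second-order term.
\item {\em Manual channel} (Corollary \ref{cor:manual}). The optimal string length is $\log^{(r)}|\cS|+2\log(1/\epsilon)$, up to a logarithmic term. This halves the round-dependent term of \cite{NSS06} and adds a matching lower bound.
\item {\em Capacity} (Theorem \ref{thm:cap}). The $r$-round capacity is $C$. If Oscar cannot see the output of $W_1$, it is the logarithm of the number of distinct rows of $W_1$.
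\end{itemize}

Our protocol combines the padded hash chain of \cite{NSS06} with hash functions of identification-code size \cite{AD89}. The main new work is in the lower bounds. We take from \cite{Jiang15} the idea of classifying a partial transcript by its set of possible continuations. We add weights to the classes, and we give a new attack on the last two flows, which produces the term $2\log(1/\epsilon)$.

\section{Preliminaries}

\noindent{\bf Notation.}
\begin{itemize}
\item Logarithms are binary, $[m]=\{1,\ldots,m\}$, and $[x]^+=\max\{x,0\}$.
\item $\log^{(j)}$ is the $j$-fold iterate of $x\mapsto[\log x]^+$, with $\log^{(0)}x=x$, and $\log^*x=\min\{j:\log^{(j)}x<2\}$.
\item $\tw_0(y)=y$ and $\tw_{j+1}(y)=2^{\tw_j(y)}$. For $y>0$, we have $\log^{(j)}x\ge y$ if and only if $x\ge\tw_j(y)$.
\item A sequence is {\em negligible} if it is $o(n^{-b})$ for every $b$.
\item For functions on a finite set, $|f|=\sum_z|f(z)|$ and $\langle f,g\rangle=\sum_zf(z)g(z)$.
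\item $Cov(W)$ is the convex hull of the rows of $W$.
\item $\Phi$ is the standard normal distribution function.
\end{itemize}

\subsection{Discrete memoryless channel}

Let $W_1:\cX\to\cZ$ be a discrete memoryless channel (DMC) with finite alphabets and capacity $C>0$. Its {\em dispersion} $V$ is the minimum variance of $\log(W_1(Z|X)/P_Z(Z))$ over capacity-achieving inputs $X$. Let $B(n,\beta)$ be the largest size of a length-$n$ code for $W_1$ with maximal error probability at most $\beta$.

\begin{lemma}\label{le:codes}
The following hold.
\begin{itemize}
\item[(a)] For fixed $\beta\in(0,1)$, $\log B(n,\beta)=nC+o(n)$. Every rate below $C$ is achieved with exponentially small error. For all $n$ and $\beta<1$, $\log B(n,\beta)\le(nC+1)/(1-\beta)$.
\item[(b)] If $V>0$ and $\beta\in(0,1/2)$ is fixed, then
$$\log B(n,\beta)=nC+\sqrt{nV}\,\Phi^{-1}(\beta)+o(\sqrt n).$$
\item[(c)] If $V>0$, $D_n=o(n)$ and $D_n=\omega(\sqrt n)$, then the least maximal error of a code with $\lceil2^{nC-D_n}\rceil$ words is $\exp(-(1+o(1))D_n^2/(2nV))$.
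\item[(d)] If $V=0$, then $B(n,\beta)\ge\lfloor\beta2^{nC}/4\rfloor$.
\end{itemize}
\end{lemma}

Part (a) is classical \cite{CK11}, part (b) is Strassen's theorem (see \cite{PPV10}), and part (c) is \cite[Theorems 2.1 and 2.2]{AW14}. For (d), some capacity-achieving input has information density exactly $nC$ on a block. An independent codeword reaches this density with probability at most $2^{-nC}$. So a random code with $2A$ words has average error at most $2A2^{-nC}$, and we keep its better half.

\subsection{A hash family}

The next lemma is a random selection argument in the manner of \cite{AD89}. The matrix $\Lambda$ will account for decoding errors, which may be far more likely than a forgery.

\begin{lemma}\label{le:hash}
Let $L,T$ be integers with $2\le T\le2^L$. Let $\Lambda$ be a nonnegative square matrix indexed by $[LT]\times\mathbb Z_T$, with row sums at most $1$ and column sums at most $2$. There is a map $h:[LT]\times[2^L]\to\mathbb Z_T$ such that, for all $m\ne m'$ and all $p,p'\in\mathbb Z_T$,
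\begin{equation}\label{eq:hash}
\sum_{\kappa,\kappa'}\Lambda\big((\kappa,h(\kappa,m)+p),(\kappa',h(\kappa',m')+p')\big)\le8L.
\end{equation}
\end{lemma}

\pf Choose $h$ uniformly at random. Fix $m,m',p,p'$ and condition on $h(\cdot,m')$. Let $Y_\kappa$ be the sum over $\kappa'$ in (\ref{eq:hash}). The $Y_\kappa$ are independent and lie in $[0,1]$. The sum of their means is $1/T$ times the total of $LT$ columns of $\Lambda$, so it is at most $2L$. Since $2^y\le1+y$ on $[0,1]$, we get $\E2^{\sum Y_\kappa}\le e^{2L}<2^{3L}$. Hence (\ref{eq:hash}) fails with probability less than $2^{-5L}$. There are at most $2^{4L}$ choices of $(m,m',p,p')$. \fin

\section{Authentication Model}

We use the model of \cite{Jiang14,Jiang15}. Alice reaches Bob through $W_1$, and Oscar reaches Bob through a DMC $W_2:{\cal Y}\to\cZ$. We assume throughout that $C>0$ and $Cov(W_1)\not\subseteq Cov(W_2)$. Both conditions are necessary for secure authentication \cite{Jiang14}.

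\subsubsection{Communication model}
Alice holds $s\in\cS$. She and Bob have independent private random tapes and send flows in turn. The {\em round complexity} is the number of flows.

A flow of Alice consists of a noiseless message $u$ and a word $x$ sent over $W_1$, which arrives as $z$. The lengths of these words are fixed in advance and total at most $n$. A flow of Bob is a noiseless message $v$. Noiseless messages come from finite sets of any size. At the end, Bob outputs an element of $\cS$ or the rejection symbol $\perp$. If a party aborts earlier, the output is $\perp$.

\subsubsection{Security model}
There are two attacks.
\begin{itemize}
\item[I.] In each flow of Alice, Oscar sees $(u,x,z)$ and then replaces $u$ by a message of his choice. In each flow of Bob, he sees $v$ and replaces it. He succeeds if Bob's output is not in $\{s,\perp\}$.
\item[II.] Oscar runs the protocol with Bob, using $W_2$ in place of $W_1$. He succeeds if Bob's output is not $\perp$.
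\end{itemize}

\begin{definition}
A protocol is {\em $(\delta,\epsilon,\theta)$-secure} if, for every $s$, an undisturbed execution outputs $s$ with probability at least $1-\delta$, a type I attack succeeds with probability at most $\epsilon$, and a type II attack succeeds with probability at most $\theta$. A sequence of protocols is {\em secure} if $\delta,\epsilon,\theta$ are negligible in $n$.
\end{definition}

In \cite{Jiang15}, correctness is required for each fixed tape of Alice. Our protocols meet that requirement and our lower bounds do not use it, so every result holds under both definitions.

\subsubsection{Authentication rate and capacity}
Let $M_j(n;\delta,\epsilon,\theta)$ be the largest $|\cS|$ that admits a $(\delta,\epsilon,\theta)$-secure protocol with at most $j$ rounds. For odd $r$, the {\em rate} of a protocol with $r$ or $r+1$ rounds is $\frac1n\log^{(r)}|\cS|$. The {\em capacity} is the limit of the largest rate.

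\section{Our Authentication Protocol}

The idea is to shorten the source state once in every flow after the first. The sender of flow $j$ picks a key and hashes the current state. The key and the hash value form the next state, whose length is about the logarithm of the previous length. Only the last state is sent over $W_1$. As in \cite{NSS06}, each hash value is masked by a pad from the other party, which defeats a reordering of flows.

\subsection{The construction}

Impersonation is detected by a prefix, as in \cite{Jiang15}. Fix $a\in\cX$ with $W_1(\cdot|a)\notin Cov(W_2)$. By hyperplane separation, there are $f:\cZ\to[0,1]$ and $\xi>0$ with
$$\langle f,W_1(\cdot|a)\rangle\ge\langle f,W_2(\cdot|y)\rangle+2\xi\quad\mbox{for all }y.$$
A word in $\cZ^k$ {\em passes} if the average of $f$ over its letters is at least $\langle f,W_1(\cdot|a)\rangle-\xi$. Put $\theta_k=e^{-2\xi^2k}$. By Hoeffding's inequality, $a^k$ sent over $W_1$ fails with probability at most $\theta_k$. Any word sent over $W_2$ passes with probability at most $\theta_k$.

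Let $r\ge3$ be odd. Let $L$ and $T\ge2$ be powers of two with
\begin{equation}\label{eq:par}
L\ge\max\{16,4\log T\},\qquad 2LT^2\le B(n-k,\beta).
\end{equation}
Take a code of length $n-k$ with $2LT^2$ words and maximal error at most $\beta$. Let $\Lambda(i,i')$ be the probability that word $i$ is decoded as $i'$. At least half of the columns of $\Lambda$ have sum at most $2$. Keep $LT^2$ of the corresponding words, index them by $[LT]\times\mathbb Z_T$, and restrict $\Lambda$ to them. The decoder now rejects any other result.

Set $L_r=L$ and $T_r=T$. For $j=r-1,\ldots,2$, set
$$L_j=2^{L_{j+1}/2},\qquad T_j=2^{L_{j+1}/4}.$$
For $j<r$, the set $[L_jT_j]\times\mathbb Z_{T_j}$ has $2^{L_{j+1}}$ elements, and we identify it with $[2^{L_{j+1}}]$. Let $h_j:[L_jT_j]\times[2^{L_j}]\to\mathbb Z_{T_j}$ be given by Lemma \ref{le:hash}, applied to the identity matrix for $j<r$ and to $\Lambda$ for $j=r$. Let $\cS=[2^{L_2}]$.

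In the protocol, $m_1=s$ and
\begin{equation}\label{eq:state}
m_j=\big(\kappa_j,\;h_j(\kappa_j,m_{j-1})+p_j\big),\qquad 2\le j\le r.
\end{equation}
Each party computes its own version of $m_j$ from the values that it has generated or received. Keys $\kappa_j\in[L_jT_j]$ and pads $p_j\in\mathbb Z_{T_j}$ are drawn uniformly, at the time of the flow that uses them first. Alice sends the odd flows.

\begin{itemize}
\item[1.] In flow $1$, Alice sends $s$ and a pad $p_2$ noiselessly.
\item[2.] In flow $j$, for $2\le j<r$, the sender draws $\kappa_j$ and $p_{j+1}$ and sends them noiselessly.
\item[3.] In flow $r$, Alice draws $\kappa_r$. She sends $a^k$ and the codeword of $m_r$ over $W_1$.
\item[4.] Bob rejects if the prefix fails or the decoder rejects. Otherwise, let $(\kappa',y')$ be the decoded pair. He outputs his version of $s$ if $y'=h_r(\kappa',m_{r-1})+p_r$ holds for his versions of $m_{r-1}$ and $p_r$, and he rejects if not.
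\end{itemize}

For $r=1$, Alice simply sends $a^k$ and a codeword for $s$. This protocol has $|\cS|=B(n-k,\beta)$ and is $(\beta+\theta_k,\beta,\theta_k)$-secure.

\subsection{Security analysis}

\begin{theorem}\label{thm:direct}
Let $r\ge3$ be odd and assume (\ref{eq:par}). The above $r$-round protocol is $(\beta+\theta_k,24/T,\theta_k)$-secure, and
$$\log^{(r)}|\cS|\ge\log L-2.$$
Correctness holds for every choice of tapes. The type I bound holds even if Oscar can delay flows and interleave the two parties in any order.
\end{theorem}

\pf {\em Correctness.} Without an attack, the two versions of every $m_j$ with $j<r$ agree. Bob then accepts unless the prefix fails or the decoder errs.

{\em Authentication.} A type II attack must pass the prefix test. For a type I attack, define the following events. For $2\le j<r$, let ${\cal E}_j$ be the event that the versions of $m_{j-1}$ differ and those of $m_j$ agree. Let ${\cal E}_r$ be the event that the versions of $m_{r-1}$ differ and the equation in step 4 holds. If Oscar succeeds, some ${\cal E}_j$ occurs.

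Fix $j$. Condition on everything that happens before the later of flows $j-1$ and $j$ is generated.
\begin{itemize}
\item Suppose flow $j$ is the later one. Both versions of $m_{j-1}$ and of $p_j$ are then fixed, and $\kappa_j$ is fresh. If the versions of $m_{j-1}$ differ, the probability of ${\cal E}_j$ is at most the left side of (\ref{eq:hash}) divided by $L_jT_j$. This is at most $8/T_j$.
\item Suppose flow $j-1$ is the later one. The sender of flow $j$ has already fixed a version of $m_j$. For $j=r$, the decoded pair is also fixed. The other party's $m_{j-1}$ is independent of the fresh pad $p_j$, and at most one value of $p_j$ gives a match. The probability is at most $1/T_j$.
\end{itemize}
We have $T_{r-1}\ge T$ by (\ref{eq:par}), and $T_{j-1}\ge2T_j$ for $3\le j<r$. Hence $\sum_j8/T_j\le24/T$.

{\em Size.} Since $L_{j+1}\ge16$, we have $L_j/4\ge2^{L_{j+1}/4}$. Thus $|\cS|\ge2^{L_2/4}\ge\tw_{r-1}(L/4)=\tw_r(\log L-2)$. \fin

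\section{Lower Bound on Round Complexity}\label{sec:round}

Oscar's plan is to keep Alice inside one honest transcript and Bob inside another one with a different source state. We color the transcripts so that he can finish the attack whenever the two have the same color. Just before the last flow, about $2^{2^{nC}}$ colors suffice. Each step back costs one exponentiation. If there are many more source states than colors after the first flow, the attack can start.

\subsection{A measure that covers the channel}

The first lemma brings in the code size $B(n,\cdot)$. Its proof is a maximal code argument in the style of Feinstein (see \cite{CK11}).

\begin{lemma}\label{le:rho}
Let $\beta,\zeta>0$ and $\beta+\zeta<1$. There is a measure $\rho$ on $\cZ^n$ whose mass $\Gamma$ satisfies
$$1\le\Gamma\le4B(n,\beta+\zeta)/\zeta,$$
such that the truncated channel
$$\tilde W(z|x)=W_1^n(z|x)\,{\bf 1}[W_1^n(z|x)\le\rho(z)]$$
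has $|\tilde W(\cdot|x)|\ge\beta$ for every $x\in\cX^n$.
\end{lemma}

\pf Let $K=2/\zeta$. Given $x_1,\ldots,x_{j-1}$, put $\nu_{j-1}=\sum_{i<j}W_1^n(\cdot|x_i)$. Choose, if possible, a word $x_j$ such that
$$F_j=\{z:W_1^n(z|x_j)>K\nu_{j-1}(z)\}$$
has $W_1^n(F_j|x_j)\ge1-\beta$. The first choice is always possible, and no word is chosen twice. So the process stops after some $A\ge1$ steps. Then $\rho=K\nu_A$ has the required covering property, and $\Gamma=KA$.

The sets $F_i\setminus\bigcup_{j>i}F_j$ are disjoint, and we use them as decoding sets. We have
$$\sum_iW_1^n\Big(\bigcup_{j>i}F_j\Big|x_i\Big)\le\sum_j\nu_{j-1}(F_j)\le A/K.$$
At least half of the terms on the left are at most $2/K=\zeta$. The corresponding words have error at most $\beta+\zeta$. Thus $A\le2B(n,\beta+\zeta)$. \fin

\subsection{Coloring the transcripts}

Fix an odd $r$ and a $(\delta,\epsilon,\theta)$-secure protocol with at most $r+1$ rounds. A final flow from Bob can be deleted. After adding empty flows at the start, we may number the flows $0,1,\ldots,r$, with Bob sending the even ones. We also pad each word of Alice to length $n$ with symbols that Bob ignores. Oscar can simulate these additions, so they do not affect $\epsilon$. From now on, the source state is uniform on $\cS$.

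A {\em node of depth $j$} is a record of $s$ and flows $0,\ldots,j$, including channel inputs and outputs, that has positive probability in an undisturbed execution. Write $s(t)$ for the source state of a node $t$. The {\em children} of $t$ are its extensions by one flow. An expectation over nodes refers to an undisturbed execution, in which an abort contributes $0$.

Given everything that Oscar has seen, the two tapes are independent, and the law of each depends only on its owner's view. Indeed, the condition that a party produced its past messages constrains only that party's tape. So the following quantity is well defined for nodes $t,t'$ of equal depth. Suppose Alice has her view in $t$ and Bob has his view in $t'$. Let $\val(t,t')$ be the largest probability with which Oscar can then make Bob output $s(t')$.

\begin{definition}
An {\em $N$-coloring at depth $j$} gives each node of depth $j$ one of at most $N$ colors, and gives each color a weight in $[0,1]$. If $t$ and $t'$ share a color of weight $w$, we require $\val(t,t')\ge w$. The {\em mean} of the coloring is the expected weight of the node of depth $j$.
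\end{definition}

\begin{lemma}\label{le:tower}
Let $1\le d<r$ and let $N>|\cZ|^n$ be an integer. Suppose there is an $N$-coloring at depth $d$ with mean $\mu$. If $\log^{(d-1)}|\cS|\ge N^3$, then $\epsilon\ge\mu-2/N$.
\end{lemma}

\pf Put $N_d=N$ and $N_{j-1}=2^{N_j^2}$. Given an $N_j$-coloring at depth $j\ge2$, we build an $N_{j-1}$-coloring at depth $j-1$ whose mean is smaller by at most $1/N_j$.

The {\em label} of a node of depth $j$ is its color, together with the channel output of flow $j$ if that flow is Alice's. For a node $\sigma$ of depth $j-1$, let $w(\sigma)$ be the expected weight of its child, rounded down to a multiple of $1/N_j$. Color $\sigma$ by $w(\sigma)$ and by the set of labels of its children. Give this color the weight $w(\sigma)$. The number of colors is at most $(N_j+1)2^{N_j|\cZ|^n}\le N_{j-1}$.

Suppose $\sigma$ and $\sigma'$ have the same color.
\begin{itemize}
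\item If flow $j$ is Alice's, then she and the channel produce a child $t$ of $\sigma$. Oscar picks a child $t'$ of $\sigma'$ with the same label and delivers its noiseless message. The channel outputs agree, so Bob now has his view in $t'$. Hence $\val(\sigma,\sigma')\ge w(\sigma)$.
\item If flow $j$ is Bob's, then he produces a child $t'$ of $\sigma'$. Oscar picks a child $t$ of $\sigma$ with the same label and delivers its message to Alice. Hence $\val(\sigma,\sigma')\ge w(\sigma')=w(\sigma)$.
\end{itemize}
This completes the step and gives an $N_1$-coloring at depth $1$. Since $N_j\ge3$, we have $N_{j-1}^3\le2^{N_j^3}$. Therefore $N_1^3\le\tw_{d-1}(N^3)\le|\cS|$.

Oscar now forwards flow $0$, say $v$, and sees the node $t$ of depth $1$. He looks for a node $t'$ with the same $v$ and the same label, but with $s(t')\ne s(t)$. If one exists, he delivers its noiseless message and succeeds with probability at least the weight of $t$.

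If none exists, then for this $v$ the label of $t$ belongs to $s(t)$ alone. For each $v$, at most $N_1|\cZ|^n$ source states own such a label. The source state is independent of $v$, so this case has probability at most $N_1|\cZ|^n/|\cS|\le1/N_1$. The total loss is at most $\sum_{j=1}^d1/N_j\le2/N$. \fin

\subsection{The lower bound}

It remains to color the nodes near the end of the protocol. Let $\rho,\Gamma,\tilde W$ come from Lemma \ref{le:rho} with parameters $\beta,\zeta$. Represent an abort in the last flow by an extra input $*$ with $\tilde W(\cdot|*)=0$. For a node $t$ of depth $r-1$, define the following.
\begin{itemize}
\item $\alpha_t$ is the law of Alice's last input, on $\cX^n\cup\{*\}$.
\item $P_t=\sum_x\alpha_t(x)\tilde W(\cdot|x)$. Thus $P_t\le\rho$ and $|P_t|\le1$.
\item $\phi_t(z)$ is the maximum, over noiseless messages $u$, of the probability that Bob outputs $s(t)$ when he has his view in $t$ and then receives $(u,z)$.
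\item $G(t)=\langle P_t,\phi_t\rangle$.
\end{itemize}
Oscar sees $z$ before he chooses $u$, and truncation removes mass at most $1-\beta$. Hence
\begin{equation}\label{eq:last}
\val(t,t')\ge\langle P_t,\phi_{t'}\rangle,\qquad\E G\ge\beta-\delta.
\end{equation}
Below, $c$ and $c_0$ denote constants that depend only on $|\cX|$ and $|\cZ|$.

\begin{theorem}\label{thm:conv}
Let $r\ge1$ be odd, $\zeta>0$ and $\delta+\epsilon+4\zeta<1$. Every $(\delta,\epsilon,\theta)$-secure protocol with at most $r+1$ rounds satisfies
$$\log^{(r)}|\cS|\le\log B(n,\delta+\epsilon+4\zeta)+3\log\frac1\zeta+\log n+c.$$
\end{theorem}

\pf Take $\beta=\delta+\epsilon+3\zeta$, so that $\E G\ge\epsilon+3\zeta$.

First let $r=1$. A node of depth $0$ is a pair $(s,v)$. Oscar forwards $v$ and sees $z$. He finds a state $\hat s(v,z)$ that maximizes $\phi_{(\hat s,v)}(z)$ and delivers the corresponding $u$. If $\hat s\ne s$, he succeeds with probability at least $\phi_{(s,v)}(z)$. The terms with $\hat s=s$ contribute at most $\Gamma/|\cS|$ to $\E G$, because $P_t\le\rho$. So $\epsilon\ge\E G-\Gamma/|\cS|$. This gives $|\cS|\le\Gamma/(3\zeta)$, as required.

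Now let $r\ge3$. We use the truncated form of soft covering from \cite{HV93,Wat20}. Put $J=\lceil4\Gamma/\zeta^2\rceil$. For a node $t$ of depth $r-1$, draw $x_1,\ldots,x_J$ independently from $\alpha_t$, and let $\hat P=\frac1J\sum_i\tilde W(\cdot|x_i)$. The value $\hat P(z)$ has mean $P_t(z)$ and variance at most $\rho(z)P_t(z)/J$. By the Cauchy--Schwarz inequality,
$$\E|\hat P-P_t|\le\sum_z\sqrt{\rho(z)P_t(z)/J}\le\sqrt{\Gamma/J}\le\zeta/2.$$
Fix a sample with $|\hat P-P_t|\le\zeta/2$. Color $t$ by this sample and by its weight, which is $[G(t)-\zeta]^+$ rounded down to a multiple of $\zeta$.

If $t,t'$ have the same color, then $|P_t-P_{t'}|\le\zeta$. So $\val(t,t')\ge G(t')-\zeta$ by (\ref{eq:last}), and the coloring is valid. Its mean is at least $\epsilon+\zeta$. It has at most $(|\cX|^n+1)^J(1+1/\zeta)$ colors. For a suitable integer $c_0$, the number $N=2^{c_0nJ}$ exceeds this count, $|\cZ|^n$ and $2/\zeta$.

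If $\log^{(r)}|\cS|\ge\log(3c_0nJ)$, then $\log^{(r-2)}|\cS|\ge N^3$. Lemma \ref{le:tower} with $d=r-1$ would then give $\epsilon\ge\epsilon+\zeta-2/N>\epsilon$. Hence $\log^{(r)}|\cS|<\log(3c_0nJ)$, and the bound on $\Gamma$ finishes the proof. \fin

We can now state the exact round complexity. For source spaces $\cS_n$ and odd numbers $r_n$, write
$$\Delta_n=nC-\log^{(r_n)}|\cS_n|.$$

\begin{theorem}\label{thm:exact}
Assume $V>0$. For any $\cS_n$ and any odd $r_n\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a secure protocol with at most $r_n$ rounds.
\item[(ii)] There is a secure protocol with at most $r_n+1$ rounds.
\item[(iii)] $\Delta_n/\sqrt{n\log n}\to+\infty$.
\end{itemize}
\end{theorem}

\pf Clearly (i) implies (ii). Assume (ii) and fix $A>0$. By Lemma \ref{le:codes}(c), there is $b>0$ such that, for large $n$,
$$\log B(n,6n^{-b})\le nC-A\sqrt{n\log n}.$$
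Both errors are eventually below $n^{-b}$. Theorem \ref{thm:conv} with $\delta=\epsilon=\zeta=n^{-b}$ gives $\Delta_n\ge A\sqrt{n\log n}-O(\log n)$. Since $A$ is arbitrary, (iii) follows.

Assume (iii). Let $D=\min\{\Delta_n,n^{2/3}\}$, and choose
$$k=\lceil D/(8C)\rceil,\quad T=2^{\lceil D/8\rceil},\quad L=2^{\lceil nC-D\rceil+2}.$$
For large $n$, we have $L\ge\max\{16,4\log T\}$ and
$$\log(2LT^2)\le(n-k)C-D/2.$$
By Lemma \ref{le:codes}(c), (\ref{eq:par}) holds with $\beta=\exp(-\Omega(D^2/n))$, which is negligible. So are $1/T$ and $\theta_k$. If $r_n\ge3$, Theorem \ref{thm:direct} gives a source space of size at least $\tw_{r_n}(nC-D)\ge|\cS_n|$. If $r_n=1$, then $|\cS_n|\le L$, and the one-round protocol with the same code suffices. \fin

\section{Lower Bound on the Success Probability}

Theorem \ref{thm:conv} does not improve as $\epsilon$ becomes small. We now show that each bit of security against substitution costs two bits of channel capacity.

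The idea is a dichotomy for the last flow. Fix $\lambda\ge1$ and compare $P_t$ with the probability measure $\rho/\Gamma$. Where $P_t$ is at most $\lambda$ times this measure, it is spread out, and two independent executions collide with probability about $1/\lambda$. Where $P_t$ is larger, a $1/\lambda$ fraction of it is described by only $\Gamma/\lambda^2$ channel inputs. These inputs can serve as a color. Lemma \ref{le:dich} expresses both cases in one inequality.

Keep the notation of Section \ref{sec:round}, and now put $J=\lceil\Gamma/\lambda^2\rceil$. Let $\cN$ consist of the measure $\lambda\rho/\Gamma$ and all nonzero measures
$$\frac1{\lambda J}\sum_{i=1}^J\tilde W(\cdot|x_i),\qquad x_i\in\cX^n\cup\{*\}.$$
Thus $\cN$ has at most $(|\cX|^n+1)^J+1$ members.

\begin{lemma}\label{le:dich}
For each node $t$ of depth $r-1$, there is $\nu_t\in\cN$ with
$$\langle\phi_t,\min\{P_t,\nu_t\}\rangle\ge G(t)\sqrt{|\nu_t|/(9\lambda)}.$$
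\end{lemma}

\pf Let $H=\{z:P_t(z)>\lambda\rho(z)/\Gamma\}$. If the points outside $H$ contribute at least $G(t)/3$ to $\langle P_t,\phi_t\rangle$, take $\nu_t=\lambda\rho/\Gamma$, which has mass $\lambda$.

Otherwise, $H$ contributes more than $2G(t)/3$, and $G(t)>0$. Draw $x_1,\ldots,x_J$ independently from $\alpha_t$, and let $\nu=\frac1{\lambda J}\sum_i\tilde W(\cdot|x_i)$. Fix $z\in H$ and write $p=P_t(z)$. The value $\nu(z)$ has mean $p/\lambda\le p$. It is a sum of independent nonnegative terms, each at most
$$\rho(z)/(\lambda J)\le\lambda\rho(z)/\Gamma<p.$$
Hence $\E\nu(z)^2\le2p\,\E\nu(z)$. Since $\min\{p,y\}\ge y-y^2/(4p)$ for $y\ge0$, we get
$$\E\min\{p,\nu(z)\}\ge\tfrac12\E\nu(z)=p/(2\lambda).$$
Multiply by $\phi_t(z)$ and sum over $H$. Some outcome $\nu$ then has $\langle\phi_t,\min\{P_t,\nu\}\rangle\ge G(t)/(3\lambda)$. This $\nu$ is nonzero and has $|\nu|\le1/\lambda$, so we take $\nu_t=\nu$. \fin

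Two nodes with the same $\nu_t$ may still use disjoint parts of it. We overcome this by going back one more flow and letting Oscar choose Alice's node at random. The success probability then becomes a square.

\begin{theorem}\label{thm:conv2}
Let $r\ge3$ be odd, $\zeta>0$, $\delta+2\zeta<1$ and $5\cdot2^{-2^n}\le\epsilon\le\zeta^2/18$. Every $(\delta,\epsilon,\theta)$-secure protocol with at most $r+1$ rounds satisfies
\begin{align*}
\log^{(r)}|\cS|\le{}&\Big[\log B(n,\delta+2\zeta)-2\log\frac1\epsilon+5\log\frac1\zeta\Big]^+\\
&+\log n+c.
\end{align*}
\end{theorem}

\pf Take $\beta=\delta+\zeta$, so that $\E G\ge\zeta$. Let $\lambda=\zeta^2/(18\epsilon)\ge1$ and $\eta=2^{-2^n}$. For a node $t$ of depth $r-1$, define
$$g_t(z)=\phi_t(z)\min\{1,P_t(z)/\nu_t(z)\},$$
with $g_t(z)=0$ where $\nu_t(z)=0$. Then $g_t\le\phi_t$ and $\nu_tg_t\le P_t$. So (\ref{eq:last}) gives
\begin{equation}\label{eq:psd}
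\val(t,t')\ge\langle\nu,g_tg_{t'}\rangle\quad\mbox{if }\nu_t=\nu_{t'}=\nu.
\end{equation}
Also, by Lemma \ref{le:dich},
\begin{equation}\label{eq:mass}
1\ge\langle\nu_t,g_t\rangle\ge G(t)\sqrt{|\nu_t|/(9\lambda)}.
\end{equation}

Let $\sigma$ be a node of depth $r-2$. The next flow is Bob's. For $\nu\in\cN$, let $\pi_\sigma(\nu)$ be the probability that the child $t$ of $\sigma$ has $\nu_t=\nu$. Let $g_{\sigma,\nu}$ be the conditional mean of $g_t$ given this event, or $0$ if $\pi_\sigma(\nu)=0$. Put
$$y(\sigma)=\sum_\nu\pi_\sigma(\nu)\langle\nu,g_{\sigma,\nu}^2\rangle\in[0,1].$$
By Cauchy--Schwarz, $\langle\nu,g_{\sigma,\nu}^2\rangle\ge\langle\nu,g_{\sigma,\nu}\rangle^2/|\nu|$. Together with (\ref{eq:mass}) and Jensen's inequality, this yields
\begin{equation}\label{eq:square}
\E y\ge(\E G)^2/(9\lambda)\ge2\epsilon.
\end{equation}

Color $\sigma$ by all the integers $\lfloor g_{\sigma,\nu}(z)/\eta\rfloor$ and by its weight, which is $[y(\sigma)-\eta]^+$ rounded down to a multiple of $\eta$. We check that this is a valid coloring. Suppose $\sigma,\sigma'$ have the same color, so that $g_{\sigma,\nu}\ge g_{\sigma',\nu}-\eta$ for all $\nu$.

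Bob produces a child $t'$ of $\sigma'$. Let $\nu=\nu_{t'}$. Oscar draws a child $t$ of $\sigma$ from its undisturbed law conditioned on $\nu_t=\nu$, and delivers its message to Alice. He gives up if $\pi_\sigma(\nu)=0$. Given $\nu$, the nodes $t$ and $t'$ are independent. By (\ref{eq:psd}) and the left inequality of (\ref{eq:mass}),
$$\val(\sigma,\sigma')\ge\sum_\nu\pi_{\sigma'}(\nu)\langle\nu,g_{\sigma,\nu}\,g_{\sigma',\nu}\rangle\ge y(\sigma')-\eta.$$
So the coloring is valid. By (\ref{eq:square}), its mean is at least $2\epsilon-2\eta$.

The number of colors is at most
$$N=(1+1/\eta)^{|\cN||\cZ|^n+1},$$
where $|\cN|$ is the number of members of $\cN$. We have $N>|\cZ|^n$, $N\ge1/\eta$ and $\log N^3\le2^{c_0nJ}$ for a suitable $c_0$.

If $\log^{(r)}|\cS|\ge\log(c_0nJ)$, then $\log^{(r-3)}|\cS|\ge N^3$. Lemma \ref{le:tower} with $d=r-2$ would then give $\epsilon\ge2\epsilon-4\eta>\epsilon$. Hence $\log^{(r)}|\cS|<\log(c_0nJ)$. Finally, $\log J\le[\log(\Gamma/\lambda^2)]^++1$ and
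$$\Gamma/\lambda^2\le4\cdot18^2\,B(n,\delta+2\zeta)\,\epsilon^2\zeta^{-5}.$$
This proves the theorem. \fin

Theorems \ref{thm:direct} and \ref{thm:conv2} match, as we now show.

\begin{theorem}\label{thm:trade}
Let $r=r_n\ge3$ be odd, and let $M$ stand for either $M_r$ or $M_{r+1}$.
\begin{itemize}
\item[(a)] For fixed $\delta,\theta\in(0,1)$ and $E>0$,
$$\lim_{n\to\infty}\frac1n\log^{(r)}M(n;\delta,2^{-nE},\theta)=[C-2E]^+.$$
If $R+2E<C$, then rate $R$ is achieved with $\delta$ and $\theta$ exponentially small as well.
\item[(b)] Let $V>0$ and fix $\delta\in(0,1/2)$. Let $\epsilon\to0$ with $\epsilon\ge2^{-nE}$ for some $E<C/2$, and let $\theta=2^{-o(\sqrt n)}$. Then $\log^{(r)}M(n;\delta,\epsilon,\theta)$ equals
$$nC+\sqrt{nV}\,\Phi^{-1}(\delta)-2\log(1/\epsilon)+o(\sqrt n).$$
\end{itemize}
\end{theorem}

\pf For the upper bounds, apply Theorem \ref{thm:conv2} with a small fixed $\zeta$, and use Lemma \ref{le:codes}(a) or (b). In (b), let $\zeta\to0$ afterwards.

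For the lower bounds, we may assume $E<C/2$. Let $T$ be the least power of two with $T\ge24/\epsilon$. Let $L$ be the largest power of two with $2LT^2\le B(n-k,\beta)$. When (\ref{eq:par}) holds, Theorem \ref{thm:direct} gives
$$\log^{(r)}|\cS|\ge\log B(n-k,\beta)-2\log(1/\epsilon)-16.$$
Fix $\beta\in(0,\delta)$, and choose $k\to\infty$ with $k=o(\sqrt n)$ and $\theta_k\le\theta$. Then $L$ is exponential in $n$, so (\ref{eq:par}) holds. Apply Lemma \ref{le:codes} and let $\beta\to\delta$. For the last claim in (a), take $k$ to be a small constant fraction of $n$, and use a code of rate slightly below $C$ with exponentially small error. \fin

Theorem \ref{thm:conv2} also settles the round complexity for channels of zero dispersion, once interaction is used.

\begin{corollary}\label{cor:zero}
Assume $V=0$ and let $r_n\ge3$ be odd. Then Theorem \ref{thm:exact} holds with (iii) replaced by $\Delta_n/\log n\to+\infty$.
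\end{corollary}

\pf The construction in the proof of Theorem \ref{thm:exact} applies unchanged. Lemma \ref{le:codes}(d) gives $\beta=O(2^{-D/2})$, which is negligible.

Conversely, apply Theorem \ref{thm:conv2} with $\delta=\zeta=1/n$ and $\epsilon=n^{-b}$, where $b\ge3$ is fixed. Lemma \ref{le:codes}(a) gives $\log B(n,3/n)\le nC+O(1)$. Hence $\Delta_n\ge(2b-6)\log n-O(1)$ for large $n$, and $b$ is arbitrary. \fin

In the manual channel model \cite{NSS06}, $W_1$ is the noiseless binary channel. Oscar can read and delay the authenticated string, but he cannot send one of his own.

\begin{corollary}\label{cor:manual}
Let $r\ge3$ be odd, $\epsilon\le1/450$, and
$$F=\log^{(r)}|\cS|+2\log(1/\epsilon).$$
Let $\ell$ be the least length of the authenticated string in an $r$-round protocol with correctness error at most $1/2$ and forgery probability at most $\epsilon$. There is an absolute constant $c_1$ such that, whenever $\log^{(r)}|\cS|\ge\log F+c_1$,
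$$F-\log F-c_1\le\ell\le F+c_1.$$
The upper bound is attained with zero correctness error.
\end{corollary}

\pf Here $B(n,\beta)=2^n$ for all $\beta<1$, and no prefix is needed. For the upper bound, use Theorem \ref{thm:direct} with $24/\epsilon\le T<48/\epsilon$ and $\log L=\lceil\log^{(r)}|\cS|\rceil+2$. The hypothesis ensures (\ref{eq:par}) with $n=\log(2LT^2)=F+O(1)$.

For the lower bound, use Theorem \ref{thm:conv2} with $\delta=1/2$, $\zeta=1/5$ and $n=\max\{\ell,\lceil2\log(1/\epsilon)\rceil\}=O(F)$. It gives
$$\log^{(r)}|\cS|\le[\ell-2\log(1/\epsilon)]^++\log F+O(1).$$
If $c_1$ is large enough, the bracket must be positive, and the claim follows. \fin

\section{The Capacity of $r$-Round Authentication over any DMC}

Call Oscar {\em blind} if, in a type I attack, he sees the inputs of $W_1$ but not its outputs. The capacity depends on this distinction. A blind Oscar must choose his noiseless message without knowing the noise. Bob then only has to verify a claimed codeword, which is easier than decoding it. Verification of this kind is deterministic identification, whose capacity is determined in \cite{SPBD20}. We include the short argument that we need.

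\begin{theorem}\label{thm:cap}
Fix $\delta,\epsilon,\theta\in(0,1)$ with $\delta+\epsilon<1$. Let $r=r_n\ge1$ be odd, and let $M$ stand for either $M_r$ or $M_{r+1}$. Then
$$\lim_{n\to\infty}\frac1n\log^{(r)}M(n;\delta,\epsilon,\theta)=C.$$
Against a blind Oscar the limit is $\log q$, where $q$ is the number of distinct rows of $W_1$. In both cases, every smaller rate is achieved with negligible errors.
\end{theorem}

\pf The first limit follows from Lemma \ref{le:codes}(a), Theorem \ref{thm:conv}, and the protocols of Section IV with $k=\lceil\sqrt n\rceil$ and $T=2^k$. Now let Oscar be blind.

{\em Converse.} Convert a protocol into one for the noiseless channel with $q$ letters. For each input letter, Alice sends the name of its row, and Bob simulates the noise privately. A type I attack on the new protocol is a blind attack on the old one, with the same success probability. Theorem \ref{thm:conv} uses only correctness and the type I bound. It therefore applies with $B(n,\cdot)=q^n$.

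{\em Achievability.} Keep one input letter for each distinct row. Let $d>0$ be the least Euclidean distance between two of these rows. Put $n'=n-k$ and fix $\gamma\in(0,1/2)$. The Gilbert bound, followed by restriction to the most common composition, gives at least
$$(n'+1)^{-q}\,q^{n'(1-\gamma)}\,2^{-n'H_2(\gamma)}$$
words of one composition with pairwise Hamming distance at least $\gamma n'$. Here $H_2$ is the binary entropy function.

Let $e_z$ denote the unit vector at $z\in\cZ$, and define
$$\Psi(x',z)=\sum_{i=1}^{n'}\|e_{z_i}-W_1(\cdot|x_i')\|_2^2.$$
Each term lies in $[0,2]$. Suppose $x$ is sent and $x'$ has the same composition. Then
$$\E\Psi(x',Z)=\mu+\sum_i\|W_1(\cdot|x_i)-W_1(\cdot|x'_i)\|_2^2,$$
where $\mu$ depends only on the composition. By Hoeffding's inequality, the test $\Psi(x',Z)\le\mu+\gamma n'd^2/2$ accepts $x'=x$ and rejects any other fixed codeword $x'$, except with probability $e^{-\Omega(n)}$.

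Use these words in the protocols of Section IV, with $\Lambda$ the identity matrix. In the last flow, Alice also sends the index of her codeword noiselessly. Bob takes the received index as the decoded value if its codeword passes the test, and he rejects otherwise. A blind Oscar chooses this index independently of the noise, so a changed index passes with probability $e^{-\Omega(n)}$. If the index is unchanged, the analysis of Section IV applies. With $k=\lceil\sqrt n\rceil$ and $T=2^k$, the rate tends to at least $(1-\gamma)\log q-H_2(\gamma)$. Let $\gamma\to0$. \fin

For $r=1$ and non-redundant $W_1$, \cite[Theorem 4]{Jiang15} states that the capacity is $\log|\cX|$. Its proof treats the substituted state as independent of the channel noise, so it applies to a blind Oscar, and it agrees with Theorem \ref{thm:cap} in that case. When Oscar sees the output of $W_1$, as he does in the model stated in \cite{Jiang15}, the capacity is $C$.

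\section{Conclusion}

For odd $r$, keyless authentication in $r$ or $r+1$ rounds is governed by a comparison of $\log^{(r)}|\cS|$ with the number of bits that $W_1$ can transmit. This gives a necessary and sufficient condition for security, the optimal substitution exponent at every positive rate for $r\ge3$, and the capacity.

Three questions are not settled here. First, for $V=0$ and at most two rounds, we have no exact criterion when $\log|\cS|=nC+O(\log n)$. Second, our prefix costs $O(\log(1/\theta))$ channel uses, and we have not optimized the impersonation exponent jointly with the substitution exponent. Third, for $E>C/2$ we show that the rate is zero, but we do not determine which smaller source spaces remain possible.

\end{document}
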